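# The Sample Complexity of Configuring Agglomerative Clustering with Many Clusters

Claude

*Autonomous unpublished manuscript*

## Abstract

A common way to cluster $n$ points is to build a tree with a linkage rule and then prune it to the $k$ clusters that minimize an $\ell_p$ objective. Balcan, Nagarajan, Vitercik and White proved that tuning both steps has pseudo-dimension $O(\log d+k\log n)$, where $d$ bounds the number of intervals of the linkage parameter on which the tree is fixed. We improve this to $O(\log d+(\log n\log\log n)^{3/2})$ for every $k$, with no additional hypothesis, and to $O(\log d+\log n)$ when $k=O(\log n)$. We also show that the exponent $3/2$ is optimal. When $k$ is a power of $n$, learning $p$ alone requires $\Omega(\log^{3/2}n/\sqrt{\log\log n})$ samples. In particular, one cluster tree can have superpolynomially many optimal $k$-prunings as $p$ varies.

## 1 Introduction

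The clustering algorithm that best recovers protein families need not be the one that best recovers document topics. Data-driven algorithm configuration, formalized by Gupta and Roughgarden [2], chooses among algorithms using solved instances from the application. We ask how many instances are needed when the number of clusters is large.

**Problem description.** We use the model of Balcan, Nagarajan, Vitercik and White [1]. An instance is a metric space $(V,\mathrm{dist})$ with at most $n$ points. A merge function $\mathcal A(\alpha)$ builds a binary cluster tree. A dynamic program then partitions $V$ into $k$ nodes $C_1,\dots,C_k$ of the tree, with centers $c_i\in C_i$, so as to minimize

$$\sum_{i}\sum_{q\in C_i}\mathrm{dist}(q,c_i)^p .$$

Such a partition is a *$k$-pruning*, and $\mathcal F$ is the family of these objectives for $p>0$. The output is scored by an arbitrary function $\Phi$, such as the distance to a ground-truth clustering. The class $\mathcal H_{\mathcal A,\mathcal F,\Phi}$ contains, for each pair $(\alpha,p)$, the map from instances to scores.

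**Tuning the merge and pruning steps together.** The main theorem of [1, Section 3.2] bounds the pseudo-dimension of this class by $O(\log d+k\log n)$. Later work gives general frameworks [3], treats richer linkage rules and metrics [4, 5], and studies the hardness of choosing $\alpha$ [6]. We know of none that improves the dependence on $k$. For the three merge families of [1], our results compare as follows.

| Merge family | Number of clusters | Bound in [1] | This paper |
|---|---|---|---|
| $\mathcal A_1,\mathcal A_3$ | $k=O(\log n)$ | $O(k\log n)$ | $O(\log n)$ |
| $\mathcal A_1,\mathcal A_3$ | $n^{\Omega(1)}\le k\le n/500$ | $O(k\log n)$ | $(\log n)^{3/2+o(1)}$, upper and lower |
| $\mathcal A_2$ | any | $O(n+k\log n)$ | $O(n)$ |

**Key challenges.** The task is to count optimal prunings as $p$ varies. The closest classical problem is the parametric shortest path problem, which has $n^{\Theta(\log n)}$ breakpoints by work of Gusfield [7] and Carstensen [8] (see also [9]). We borrow the halving argument of the former and the idea of nested copies at separated cost scales from the latter. Halving alone gives only $O(\log^2 n)$ here, and the shortest path constructions rely on merging paths, which trees lack. A recent preprint [10] disproves a related polynomial bound for Newton polygons; we do not use it.

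Both of our bounds reflect the fact that the single constraint "$k$ clusters" can behave like roughly $\sqrt{\log n}$ independent constraints. The lower bound reuses these constraints over roughly $\sqrt{\log n}$ nested rounds. The upper bound shows that, outside a small part of the tree, no more than this many constraints matter.

A second difficulty is that costs are exponential sums in $p$. We handle it by showing that a Wronskian of exponential sums has polynomially many real zeros. This is a weak form of the constant-coefficient case of the Grassmann convexity conjecture, for which [11] gives an exponential bound in general.

### 1.1 Preliminaries and definitions

Logarithms are base 2, and $n$ exceeds an absolute constant. We write $\ell=\log n$ and $\ell_2=\log\log n$. A single point counts as an interval. The dynamic program may break ties by any rule that depends on $p$ only through the set of tied candidates.

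The pseudo-dimension $\mathrm{Pdim}(\mathcal H)$ is the largest number of instances that can be given thresholds so that $\mathcal H$ realizes every above/below pattern. For scores in $[0,H]$, a sample of size $O((H/\epsilon)^2(\mathrm{Pdim}(\mathcal H)+\log\frac1\delta))$ suffices to *$(\epsilon,\delta)$-learn*, that is, to find parameters within $\epsilon$ of the best expected score with probability $1-\delta$ (see [1]).

Let $\min$ and $\max$ be the extreme distances between two sets. The family $\mathcal A_1$ merges by $(\min^\alpha+\max^\alpha)^{1/\alpha}$, the family $\mathcal A_2$ by the $\alpha$-power mean of all distances between the sets, and $\mathcal A_3$ by $\alpha\min+(1-\alpha)\max$. By [1], $d=O(n^8)$ for $\mathcal A_1$ and $\mathcal A_3$, and $d=2^{O(n)}$ for $\mathcal A_2$.

We use four standard facts.

- **Zeros.** A nonzero real combination of $R$ real exponentials has fewer than $R$ real zeros.
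- **Pólya's criterion** (see [12]). If the Wronskians $\mathrm{Wr}(f_1,\dots,f_j)$, $j\le r$, have no zero on an interval, then every nonzero combination of $f_1,\dots,f_r$ has fewer than $r$ zeros there.
- **Sunflower lemma** [13]. Among more than $m!\,Q^m$ sets of size $m$, there are $Q$ whose pairwise intersections all coincide.
- **Natarajan's lemma** [14]. Let $\mathcal G$ be a set of $h$-tuples taking at most $A$ values in each coordinate. If no projection of $\mathcal G$ to $\nu$ coordinates contains a product of two-element sets, then $|\mathcal G|\le h^\nu A^{2\nu}$.

## 2 An upper bound for dynamic programming pruning functions

**Theorem 1.** *Suppose that, for every instance, the range of $\alpha$ splits into at most $d$ intervals on each of which the cluster tree is fixed. Then for every $\Phi$ and every $k$,*

$$\mathrm{Pdim}(\mathcal H_{\mathcal A,\mathcal F,\Phi})=O\Big(\log d+\min\Big\{(\log n\log\log n)^{3/2},\ \log n\cdot\log\Big(2+\frac{k}{\log n}\Big)\Big\}\Big).$$

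We derive the theorem from Lemmas 2 and 3 at the end of this section.

Fix an instance and a cluster tree. A node $T$ with center $c$ has cost $p\mapsto\sum_{q\in T}\mathrm{dist}(q,c)^p$. All such costs lie in a space $\mathcal E$ spanned by at most $n^2$ exponentials. Let $F_{T,j}(p)$ be the least cost of a partition of $T$ into $j$ centered nodes. This function is piecewise in $\mathcal E$, and we will count its pieces.

### 2.1 Parametric families

Consider finitely many *elements*, each with a weight in $\{0,1\}$, a cost in $\mathcal E$, and a real tie-breaker. Choose the tie-breakers linearly independent over $\mathbb Q$. A *solution* $x$ is a set of elements. Its weight $\mathrm{wt}(x)$ is the sum of their weights. Its *value* $\mathrm{val}_p(x)$ is the pair (total cost at $p$, total tie-breaker), and values are ordered lexicographically.

Let $\mathcal G$ be a family of solutions of weight at most $n$. A member is *optimal at $p$* if it has the least value among the members of its weight. Let $\pi(\mathcal G)$ be the least number of intervals partitioning $(0,\infty)$ on each of which the set of optimal members is fixed. The *product* of families on disjoint sets of elements consists of all unions of one member from each.

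**Lemma 1.**

*(a) If $(0,\infty)$ splits into $P$ intervals, on each of which the optimal members of $\mathcal G$ come from a list of $L$ members, then $\pi(\mathcal G)\le Pn^2L^2$.*

*(b) Suppose $m$ families each have $\pi\le P$. Their union has $\pi\le(mn)^{O(1)}P$. Their product, if its weights are at most $n$, has $\pi\le n^{O(\log 2m)}P$.*

*Proof.* For (a), cut each interval at the zeros of the nonzero cost differences within its list. The order of the list is then fixed on each piece.

For (b), pass to the common refinement of the partitions. A union has lists of size $m(n+1)$. An optimal member of a product of two families has optimal parts, giving lists of size $(n+1)^2$. Apply (a), and multiply $m$ families along a balanced binary tree. ∎

### 2.2 Few clusters

**Lemma 2.** *For $j\le k$, the function $F_{T,j}$ has $n^{O(\log(2+k/\log n))}$ pieces.*

*Proof.* Take the centered nodes as elements, each of weight 1. A *region* is a node $u$, or a difference $u\setminus v$ of nested nodes. Let $\mathcal P_j(X)$ be the family of partitions of a region $X$ into at most $j$ centered nodes, and let $\pi_j=\max_X\pi(\mathcal P_j(X))$.

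Suppose first that $j\le\log n$. Apart from its centers, a member of $\mathcal P_j(X)$ is determined by the shape of a binary tree with at most $j+1$ leaves. There are at most $4^{j+1}\le4n^2$ shapes. The best centers of all nodes are fixed on each of $n^{O(1)}$ intervals, so $\pi_j=n^{O(1)}$ by Lemma 1(a).

Next let $j\ge2$. We claim that each member of $\mathcal P_j(X)$ splits over at most five regions, with at most $j/2$ clusters in each. We may assume it has more than $j/2$ clusters.

- If $X=u$, take a lowest node $z$ that is a union of more than $j/2$ clusters. Use $u\setminus z$ and the two children of $z$.
- If $X=u\setminus v$, take the lowest $z$ between $v$ and $u$ such that $z\setminus v$ holds more than $j/2$ clusters. Let its children be $z'\supseteq v$ and $z''$. Use $u\setminus z$ and $z'\setminus v$, and treat $z''$ as in the first case.

So $\mathcal P_j(X)$ consists of the members of weight at most $j$ in a union of $n^{O(1)}$ products, each of at most five families $\mathcal P_{\lfloor j/2\rfloor}(\cdot)$. Lemma 1(b) gives $\pi_j\le n^{O(1)}\pi_{\lfloor j/2\rfloor}$. Iterate until $j\le\log n$. ∎

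### 2.3 Any number of clusters

**Lemma 3.** *Every $F_{T,j}$ has $2^{O((\ell\ell_2)^{3/2})}$ pieces.*

We first balance the tree. The centered prunings of $T$ are the monomials of

$$P_T=\sum_{c\in T}X_{T,c}+P_{T_L}P_{T_R},$$

where $T_L,T_R$ are the children of $T$ and the product is absent at a leaf. This is a subtraction-free formula of size $O(n^2)$. Brent's balancing [15] gives an equivalent subtraction-free formula of depth $O(\log n)$. It chooses a subformula $G$ with between one and two thirds of the leaves, writes the formula as $AG+B$, and recurses.

Multiplying by 1 and repeating summands do not change the set of monomials. We may therefore assume that the formula is a complete 4-ary tree of depth $\Delta=O(\log n)$, in which a node with children $v_1,\dots,v_4$ computes $v_1v_2+v_3v_4$. Until Lemma 3 is proved, "node" refers to this formula.

Each leaf is a separate element. A leaf labeled $X_{T,c}$ has weight 1 and the cost of $(T,c)$. A leaf labeled 1 has weight and cost 0. The only solution of a leaf is the leaf itself, and otherwise

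$$S(v)=\big(S(v_1)\times S(v_2)\big)\cup\big(S(v_3)\times S(v_4)\big).$$

All solutions have weight at most $n$, and it suffices to bound $\pi(S(\mathrm{root}))$. A node is *active* in a solution if the solution uses a leaf of its subtree. Set

$$b=\big\lceil\sqrt{\ell\ell_2}\,\big\rceil,\qquad Q=2^b,\qquad \nu=\lceil 2\ell/b\rceil+1 .$$

Then $(Q+1)^\nu>\nu Qn+1$ and $\nu\ell_2=O(b)$.

**Definition.** Let $v_1,\dots,v_h$ be pairwise incomparable nodes. A tuple $x\in S(v_1)\times\dots\times S(v_h)$ is *robust at $p$* if, for all $y_1,\dots,y_Q$ in the same product,

$$\sum_t\mathrm{wt}(y_t)=Q\,\mathrm{wt}(x)\quad\Longrightarrow\quad\sum_t\mathrm{val}_p(y_t)\ge Q\,\mathrm{val}_p(x).$$

A robust tuple is optimal, as one sees by taking $y_2=\dots=y_Q=x$. Its restriction to any incomparable active nodes is robust, since competitors can be completed by the rest of $x$.

We show that optimal solutions are robust almost everywhere (Lemma 4) and that robust solutions are few (Lemma 7). The first proof uses sunflowers to find disjoint sets with equal sums, a device of Erdős and Sárközy [16].

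**Lemma 4.** *Let $x\in S(\mathrm{root})$ be optimal at $p$. Call an active node bad if the restriction of $x$ to it is not robust at $p$. There are fewer than $M$ minimal bad nodes, where $M=2^{O(b)}$.*

*Proof.* Let $m=Q\lceil\log(2n+1)\rceil$ and $M=4Qm^2$. Suppose there are $M$ minimal bad nodes, which are pairwise incomparable. The $j$th has competitors $y_{j,t}$, $t\in\mathbb Z/Q$. Their weight changes form a vector $\delta_j\in\mathbb Z^Q$ with coordinate sum 0, and their value changes have negative sum.

Every subset sum of the $\delta_j$ lies in $[-n,n]^Q$. Moreover,

$$\binom Mm\ge(4Qm)^m>(2n+1)^Q\,m!\,Q^m .$$

So $Q$ index sets of size $m$ with equal vector sums form a sunflower. Deleting the common part leaves disjoint nonempty sets $I_t$, $t\in\mathbb Z/Q$, with equal vector sums.

Given $s\in\mathbb Z/Q$, substitute $y_{j,t+s}$ into $x$ for all $t$ and all $j\in I_t$. The weight changes by the coordinate sum of the common vector, which is 0. Summed over $s$, the value changes are negative. Hence one substitution improves $x$, a contradiction. ∎

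The next lemma is proved in Appendix A.

**Lemma 5.** *The Wronskian of any linearly independent real combinations of $R\ge2$ real exponentials has $R^{O(1)}$ real zeros.*

**Lemma 6.** *Let $u_1,u_2,\dots$ be the descendants of a node $v$ at some depth at most $b$ below it, and let $I$ be an interval. Suppose each $u_i$ has a list of at most $n+1$ solutions containing all those that are robust somewhere in $I$. Then $v$ has $2^{O(b^2\ell_2)}$ solutions that are robust somewhere in $I$.*

*Proof.* Let $\mathcal X$ be the set to be counted, and let $r=4^b$. View $x\in\mathcal X$ as the set of pairs $(i,x_i)$, where $u_i$ is active and $x_i$ is the restriction of $x$ to it.

*Step 1: shorter lists.* We use a fingerprint argument in the style of [17]. Any $j$ pairs of a member of $\mathcal X$ are optimal, at some $p$, in the product of their lists. By Lemma 1, at most $r^jG(j)$ sets of $j$ pairs occur in members of $\mathcal X$, where $G(j)=n^{O(\log 2j)}$. Since $\ell\ell_2\le b^2$, some $j_0=O(b)$ satisfies $r^{j_0}\ge2G(j_0)$.

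Let $\mathcal X_S$ be the members containing a set $S$ of pairs. Call $S$ *rare* if $|\mathcal X_S|\le r^{-2|S|}|\mathcal X|$, so that the empty set is rare. At most $r^{-j_0}G(j_0)|\mathcal X|\le|\mathcal X|/2$ members contain a rare set of size $j_0$.

For any other member $x$, take a largest rare $S\subseteq x$ of size less than $j_0$. Adding another pair of $x$ destroys rarity. So every pair of $x$ appears in more than an $r^{-2}$ fraction of $\mathcal X_S$. Given $S$, each $u_i$ has at most $r^2$ such pairs, and there are $2^{O(b^2)}$ choices of $S$.

At the price of a factor $2^{O(b^2)}$, we may thus fix lists of size at most $r^2$ and count only solutions built from them.

*Step 2: fewer crossings.* The costs of these solutions lie in a subspace of $\mathcal E$ of dimension at most $r^3$. By Lemma 5 and Pólya's criterion, $I$ splits into $n^{O(1)}$ intervals on each of which every nonzero function in this subspace has at most $r^3$ zeros. Fix one such interval $I'$.

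Consider a tuple of distinct nodes on one level between $v$ and the $u_i$. Let $\mathcal R$ denote its set of solution tuples that are built from the short lists and are robust somewhere in $I'$. Deleting a coordinate maps $\mathcal R$ into the corresponding set for the shorter tuple.

*Step 3: a counting bound.* Suppose the tuple has length $h'\le\ell$, and $\mathcal G\subseteq\mathcal R$ takes at most $A$ values in each coordinate. We claim that

$$|\mathcal G|\le \Gamma A^{4\nu},\qquad\text{where }\Gamma=3r^3\ell^{2\nu}=2^{O(b)}.\tag{1}$$

Choose $\nu$ coordinates and two values $x_i\ne x_i'$ in each. By pigeonhole on $\{0,\dots,Q\}^\nu$, there is a nonzero integer vector $q$ with $|q_i|\le Q$ and $\sum_iq_i(\mathrm{wt}(x_i')-\mathrm{wt}(x_i))=0$. The *test*

$$\sum_iq_i\big(\mathrm{val}_p(x_i')-\mathrm{val}_p(x_i)\big)$$

is never zero, because of the tie-breakers.

When the test is negative, the pattern using $x_i$ for $q_i\ge0$ and $x_i'$ for $q_i<0$ is not robust. Indeed, one can switch coordinate $i$ in $|q_i|$ of the $Q$ copies. When the test is positive, the opposite pattern is not robust.

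There are at most $\ell^\nu A^{2\nu}$ tests. Their signs are fixed on each of at most $3r^3\ell^\nu A^{2\nu}$ subintervals of $I'$. Natarajan's lemma applies to the members of $\mathcal G$ that are robust somewhere in a given subinterval, which proves (1).

*Step 4: no large pseudo-cubes.* Following [18, 19], a *pseudo-cube* is a nonempty set of tuples in which every member has, for each coordinate, another member differing from it exactly there. Fixing a coordinate to a value that occurs leaves a pseudo-cube on the other coordinates.

Let $\mathcal G\subseteq\mathcal R$ be a pseudo-cube on $h'\le\ell$ coordinates. Applying Lemma 1 level by level shows that each node has $n^{O(\Delta)}$ solutions that are ever optimal. Hence $\log|\mathcal G|=O(\ell^3)$.

While $|\mathcal G|\ge\Gamma^2$, some coordinate takes at least $|\mathcal G|^{1/(8\nu)}$ values, by (1). Fixing its rarest value multiplies $\log|\mathcal G|$ by at most $1-1/(8\nu)$. This can happen only $O(\nu\ell_2)$ times. Afterwards, fixing the rarest value of any remaining coordinate at least halves $\mathcal G$. Therefore

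$$h'\le O(\nu\ell_2)+2\log\Gamma\le h$$

for some integer $h=O(b)$. Since $n$ is large, $2h\le\ell$.

*Step 5: moving up the levels.* Let $h<h'\le2h$. As $\mathcal R$ contains no pseudo-cube, we can empty it by repeatedly deleting a member that has no remaining neighbor in some coordinate. Charge each deletion to that coordinate and the projection omitting it. No such pair is charged twice, so $|\mathcal R|$ is at most the sum of the sizes of its $h'$ projections.

Let $N_s$ be the largest $|\mathcal R|$ for at most $h$ nodes lying $s$ levels above the $u_i$. Then $N_0\le r^{2h}$. A tuple one level higher is determined by at most $h$ binary choices of active children and a robust tuple on at most $2h$ children. Hence $N_{s+1}\le2^h(2h)^hN_s$. At $v$, the count is at most $r^{2h}(4h)^{hb}=2^{O(b^2\ell_2)}$, which absorbs the factors from Steps 1 and 2. ∎

**Lemma 7.** *Every node has $2^{O((\ell\ell_2)^{3/2})}$ solutions that are robust at some $p$.*

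*Proof.* We show that a node of height at most $ib$ has a partition of $(0,\infty)$ into $2^{O(ib^2\ell_2)}$ intervals, each with a list as in Lemma 6. This is trivial for $i=0$.

For the inductive step, refine the partitions of the at most $4^b$ descendants $b$ levels down, or of the leaves if they come sooner. On each interval, Lemma 6 gives $2^{O(b^2\ell_2)}$ candidates. A robust solution is optimal among the candidates. Cutting as in Lemma 1(a) therefore restores lists of size $n+1$.

Finally, take $i=\lceil\Delta/b\rceil$, for which $ib^2\ell_2=O((\ell\ell_2)^{3/2})$. ∎

*Proof of Lemma 3.* The *partner* of a node is the sibling with which it is multiplied. Let $\mathcal G_0(v)$ be the solutions of $v$ that are robust at some $p$. Let $\mathcal G_{i+1}(v)\subseteq S(v)$ be the union, over leaves $u$ below $v$, of the products

$$\{u\}\times\prod_z\mathcal G_i(z),$$

where $z$ ranges over the partners of the nodes on the path to $u$ strictly below $v$.

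Suppose a solution of $v$ has fewer than $2^i$ minimal bad nodes at some $p$. We claim it lies in $\mathcal G_i(v)$. For $i=0$ it is robust. Otherwise, walk down from $v$, always entering an active child with the most minimal bad nodes. Every partner along this path has fewer than $2^{i-1}$, so induction applies.

By Lemma 4, $\mathcal G_i(\mathrm{root})$ contains every optimal solution for $i=\lceil\log M\rceil=O(b)$. By Lemmas 7 and 1(a), $\pi(\mathcal G_0(v))=2^{O((\ell\ell_2)^{3/2})}$. By Lemma 1(b), each increase of $i$ costs a factor $n^{O(\log\Delta)}=2^{O(\ell\ell_2)}$. The lemma follows. ∎

*Proof of Theorem 1.* Let $U$ be the minimum in the theorem, and fix a cluster tree. By Lemmas 2 and 3, there are $2^{O(U)}$ intervals on each of which every $F_{T,j}$ with $j\le k$ is a fixed member of $\mathcal E$.

The dynamic program compares only costs of centers and sums $F_{T_L,i}+F_{T_R,j-i}$. Cut at the zeros of the $n^{O(1)}$ nonzero differences of these functions. This leaves $2^{O(U)}$ intervals on which all comparisons, including ties, are fixed. The output is then fixed too.

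On $m$ instances, the parameters therefore produce at most $md\cdot m2^{O(U)}$ tuples of outputs. Shattering requires $2^m\le m^2d\,2^{O(U)}$, so $m=O(\log d+U)$. ∎

## 3 A lower bound for dynamic programming pruning functions

The *Hamming distance* between two $k$-clusterings is the fraction of points on which they disagree under the best matching of clusters.

**Theorem 2.** *Let $\mathcal A$ be $\mathcal A_1$, $\mathcal A_2$ or $\mathcal A_3$, and let $\Phi$ be the Hamming distance to the ground truth. If $2^{\sqrt{\log n\log\log n}}\le k\le n/500$, then*

$$\mathrm{Pdim}(\mathcal H_{\mathcal A,\mathcal F,\Phi})=\Omega\Big(\log k\cdot\sqrt{\frac{\log n}{\log\log n}}\Big).$$

*The same bound holds for the number of samples needed to $(\frac1{20},\frac1{20})$-learn. Both statements hold even when $\alpha$ is fixed.*

Lemmas 8 and 9 build an abstract optimization problem whose optimum reveals many digits of its parameter. We then realize this problem as a clustering instance.

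### 3.1 Reading many digits with one budget

Consider a rooted forest in which each node has a weight vector and a cost that is affine in a parameter $\tau$. A *selection* is an ancestor-closed set of nodes. Weights and costs add over its nodes. Given a *price* vector $y$, the *reduced cost* of a selection is its cost plus $\langle y,\text{weight}\rangle$.

Fix positive integers $C,E,u$ with $w:=2^u\ge(C+1)^E$. Put $Z=(C+1)w^2$ and $\beta=4w$. For $J\in\{0,\dots,w-1\}^{EC}$, let

$$\theta_e(J)=\sum_{t\le eC}J_t\beta^{-t},\qquad \tau_J=\theta_E(J).$$

Weights lie in $\mathbb Z^C\times\mathbb Z^C$. The first factor has *control* unit vectors $\mathbf c_i$, and the second has *wire* unit vectors $\mathbf e_i$. We define forests $U^e_1,\dots,U^e_C$, with *canonical* selections $s_i^e(J,v)$ for each *amount* $v\in\{0,\dots,Z\}$.

- $U_i^0$ is a path consisting of a *head* of weight $\mathbf c_i$ followed by $Z$ nodes of weight $\mathbf e_i$. The selection $s^0_i(J,v)$ takes the head and $v$ more nodes.
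- $U_i^{e+1}$ has $w$ trees, called *branches* and indexed by $a=0,\dots,w-1$. Each has a head of weight 0 as its root. Below it hang one copy of each of $U^e_1,\dots,U^e_C$ (the *readers*) and one more copy of $U_i^e$ (the *writer*).
- With $j_r=J_{eC+r}$, the selection $s_i^{e+1}(J,v)$ lies in branch $j_i$. It takes the head, $s_r^e(J,j_r)$ in reader $r$, and $s_i^e(J,v)$ in the writer.

By induction, $s^e_i(J,v)$ has $n_e=\sum_{t=0}^e(C+1)^t\le2w$ heads. Its control weight $\omega_i^e$ is row $i$ of the invertible matrix $(I+\mathbf 1\mathbf 1^{\top})^e$. Its wire weight is $v\mathbf e_i+o_i^e(J)$, where the offset $o^e_i(J)$ does not depend on $v$ and has coordinates in $[0,w^2]$.

Call a function of $(J,v)$ *additive* if it is the sum over $s_i^e(J,v)$ of fixed numbers attached to the nodes. Every function of $v$ alone is additive: telescope when $e=0$, and otherwise use the writers. The function $\theta_e(J)$ is also additive, by induction, because the newest digits are the readers' amounts.

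Informally, the writer of $U_i^{e+1}$ sets the price of wire $i$ according to the digit $j_i$, and the readers recover the digits from the prices. At these prices all amounts are tied, so the next round can reuse the wires at a smaller cost scale.

**Lemma 8.** *For each $e\le E$, there are affine costs on $U_1^e,\dots,U_C^e$ and prices $y_J$ with the following property. At $\tau=\tau_J$, the empty selection and the selections $s^e_i(J,v)$ have reduced cost zero. All other selections of $U^e_i$ have positive reduced cost.*

*Proof.* For $e=0$, take all costs and prices to be zero. To pass from $e$ to $e+1$, multiply the old costs on every copy, and the old prices, by a large number $L$. Then add the following new costs and prices.

Put $B_C=1$ and, by downward recursion,

$$A_i=4B_iZ+2,\qquad B_r=1+2w\beta^C\max_{i>r}A_i .$$

Consider branch $a$ of $U_i^{e+1}$ with all its copies canonical for $J$. Let the readers have amounts $v_1,\dots,v_C$ and the writer amount $v$. By additivity, we can assign new costs, independent of $J$, that total

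$$\sum_rB_rv_r^2+2B_iav+A_ia^2-2A_ia\beta^{eC+i}\Big(\tau-\theta_e(J)-\sum_{r<i}v_r\beta^{-eC-r}\Big).$$

The term in $\tau$ is placed on the head. Give wire $r$ the new price $-2B_rj_r$, and let

$$\sigma=\beta^{eC+i}\Big(\tau_J-\theta_e(J)-\sum_{r<i}j_r\beta^{-eC-r}\Big)\in\big[j_i,\,j_i+\tfrac14\big].$$

At $\tau_J$, the new part of the reduced cost is

$$\sum_rB_r(v_r-j_r)^2+2B_i(a-j_i)v+A_i\big[(a-\sigma)^2-(j_i-\sigma)^2\big]+2A_ia\sum_{r<i}\beta^{i-r}(v_r-j_r),\tag{2}$$

plus the new price of $\omega_i^{e+1}$, plus a term depending only on $i$ and $J$. The vectors $\omega^{e+1}_i$ are linearly independent. We can therefore choose the new control prices so that these last two terms cancel for every $i$.

The bracket in (2) is at least $|a-j_i|/2$. By the choice of $A_i$ and $B_r$, the expression (2) is at least $|a-j_i|+\sum_r|v_r-j_r|$. It vanishes on $s_i^{e+1}(J,v)$ for every $v$.

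Two kinds of nonempty selection of a branch remain.

- Every copy is canonical or empty, and some copy is empty. Add $(C+1)D$ to the cost of the head, and add the constant additive function $-D$ on each copy. This leaves (2) unchanged. For large $D$, it makes these selections positive.
- Some copy is neither canonical nor empty. Its old reduced cost is positive, and no old reduced cost is negative. Taking $L$ large makes these selections positive.

There are finitely many $J$ and finitely many selections, so one choice of $D$, and then of $L$, serves for all. Reduced costs add over branches, which completes the proof. ∎

The string $J$ has $N=ECu$ bits.

**Lemma 9.** *Fix an integer constant $c_0$. For each of the $N$ bit positions, there is a forest with affine costs, positive integer node sizes, a target $K$ and a marked node, such that:*

*(a) For every $J$, the cheapest selection of total size $K$ at $\tau_J$ is unique. It contains the marked node exactly when that bit of $J$ is 1.*

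*(b) Every node has size at least $c_0(1+\text{its number of children})$.*

*(c) $K$ and the number of roots are $w^{O(C)}$, and the total size is $w^{O(C+E)}$.*

*Proof.* Suppose the bit belongs to the digit $J_{(e-1)C+i}$. Take the disjoint union of $U_1^e,\dots,U_C^e$. Add two heads $z_0,z_1$ of zero weight and cost, and mark $z_1$. Make $z_t$ the parent of those branches of $U^e_i$ whose index has $t$ in the chosen bit.

Consider selections with $H=Cn_e+1$ heads, control weight $\sum_r\omega_r^e$, and wire weight $(Z,\dots,Z)$. Exactly one has reduced cost zero. Indeed, the control weight forces such a selection to be canonical in every $U^e_r$. The wire weight then determines the amounts, which lie in $[0,Z]$ because $Cw^2\le Z$. The head count allows just one of $z_0,z_1$, namely the parent of the selected branch. Among the selections under consideration, cost and reduced cost differ by a constant, so this one is uniquely cheapest.

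Let $M=HZ+1$ and $\Lambda=c_0(1+w(C+1))$. Give a node of weight $(x_1,\dots,x_{2C})$ the size

$$\Lambda\Big(M^{2C}\cdot\mathbf 1[\text{the node is a head}]+\sum_qx_qM^{q-1}\Big).$$

Let $K$ be the common size of the selections above. A selection with at most $H$ heads has all weight coordinates below $M$. Hence $K<\Lambda(H+1)M^{2C}$, and every selection of size $K$ has at most $H$ heads. Uniqueness of base-$M$ digits now forces the prescribed head count and weights. This proves (a).

Part (b) follows from the choice of $\Lambda$. For (c), note that $C+1\le w$, so $M$ and $\Lambda$ are $w^{O(1)}$ and the forest has $w^{O(E)}$ nodes. ∎

### 3.2 From forests to clustering instances

*Proof of Theorem 2.*

*Parameters.* By Lemma 9(c), there is a constant $c_1$ with

$$K+\#\text{roots}+2\le 2^{c_1uC},\qquad 4000\cdot\text{total size}\le2^{c_1u(C+E)} .$$

For a small constant $\gamma>0$, take

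$$E=\big\lfloor\gamma\sqrt{\ell/\ell_2}\big\rfloor,\qquad u=E\lceil\ell_2\rceil,\qquad C=\Big\lfloor\frac{\log k}{2c_1u}\Big\rfloor .$$

Then $1\le C\le\ell-1$, so $2^u\ge(C+1)^E$. The two bounds above are at most $k$ and $n$ respectively. Also $N=ECu=\Omega(\log k\sqrt{\ell/\ell_2})$. We build one instance from each of the $N$ forests.

*The tree.* We begin with a degenerate metric made of groups, with distance 1 between different groups. An *anchor* is a group of four coincident points. A *triple* is a group of three points on a line at positions $-\delta_1,0,\delta_2$, with $(\delta_1,\delta_2)$ near $(\frac18,\frac14)$.

Replace a forest node of size $m$ with $f-1$ children by a *block*, which is a downward path of $m$ nodes. Each of the first $m-f$ has a triple as its other child. The remaining $f$ nodes are *forks*. The first $f-1$ forks carry the children's blocks, and the last has two anchors as children.

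Above everything, place a *top path* of $k-1-K$ forks. These carry the roots' blocks, with anchors in all remaining places. So far there are at most $4k+8\cdot\text{total size}\le n/100$ points.

Add singleton groups until there are $n$ points. Attach them one at a time, as evenly as possible, to the two anchors that end the marked block. This turns those anchors into two *heavy* subtrees, each with at least $0.49n$ points.

*The optimal pruning.* Let $p\ge1$. A tree node $X$ containing an anchor has cost $|X|-4$. Splitting a fork therefore lowers the cost by 4, and splitting off a triple lowers it by $3-\delta_1^p-\delta_2^p$. Any split inside a group or a heavy subtree lowers it by at most 1.

Put $g(p)=3-8^{-p}-4^{-p}$. Define the *excess* of a split as $g(p)$ minus the amount by which it lowers the cost. A $k$-pruning is an ancestor-closed set of $k-1$ splits, so the optimal one minimizes total excess. A complete block has excess

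$$(m-f)\big(\delta_1^p+\delta_2^p-8^{-p}-4^{-p}\big)+f\big(g(p)-4\big).\tag{3}$$

Scale all forest costs $a+a'\tau$ by one factor so that $|a|,|a'|\le1$, and let $0<\eta\le1$. The map

$$(\delta_1,\delta_2)\mapsto(\delta_1+\delta_2,\ \delta_1\ln\delta_1+\delta_2\ln\delta_2)$$

has Jacobian determinant $\ln2$ at $(\frac18,\frac14)$. For a large absolute constant $c_0$, we can thus choose $\delta_1,\delta_2$ in each block so that (3) has value $\eta a$ and derivative $a'$ at $p=1$. The displacement needed is only $O(f/(m-f))=O(1/c_0)$. At $p_J=1+\eta\tau_J$, the block then has excess $\eta(a+a'\tau_J)+O(\eta^2)$.

Now let $\eta\to0$. The excess of a fork tends to $-11/8$, and that of a complete block tends to 0. A nonempty proper initial part of a block has positive limiting excess, because its forks come last. So does every split inside a group or heavy subtree.

For small $\eta$, an optimal pruning therefore splits exactly the top path and some complete blocks of total size $K$. These blocks form the unique cheapest selection at $\tau_J$. Fix one $\eta$ that works for all $J$ and all $N$ instances.

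*The metric.* Let $\zeta>0$ be small. Change distances inside anchors to $\zeta$. Change the distance between two groups to $1+\zeta|X|$, where $X$ is their lowest common ancestor. This is a metric.

Up to a factor depending only on $\alpha$, every merge function in the three families lies between the minimum and maximum distance. Each therefore assembles the groups first and then builds the prescribed tree. By continuity, the unique optimal prunings at the finitely many $p_J$ persist for small $\zeta$.

*Shattering and learning.* Give each instance two possible ground truths. In $\mathcal C^1$, the heavy subtrees are two of the $k$ clusters. In $\mathcal C^0$, their union is one cluster. The remaining points are divided arbitrarily among the remaining clusters. These ground truths are at distance at least $0.49$.

If the instance's bit of $J$ is $t$, the output at $p_J$ is within $0.01$ of $\mathcal C^t$. So the $N$ instances, labeled by $\mathcal C^1$, are shattered with threshold $1/4$.

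Finally, draw $J$ uniformly at random. Take the uniform distribution on the $N$ instances, each labeled according to its bit of $J$. The parameter $p_J$ has loss at most $0.01$. A learner with at most $N/2$ samples leaves half of the bits unseen. By the triangle inequality, its expected loss is at least $\frac12\cdot\frac{0.49}2>0.12$. A $(\frac1{20},\frac1{20})$-learner would have expected loss at most $0.11$. ∎

## 4 Discussion and open questions

For $\mathcal A_1$ and $\mathcal A_3$, the worst-case pseudo-dimension over $k$ and $\Phi$ is $(\log n)^{3/2+o(1)}$. The results also locate the limits of the learning procedure in [1], which enumerates intervals of $p$. There are polynomially many such intervals when $k=O(\log n)$, whereas [1] assumed constant $k$. For general $k$, there can be superpolynomially many.

Two gaps remain. When $k$ is a power of $n$, our bounds differ by a factor $O((\log\log n)^2)$. For intermediate $k$, we do not know whether $\log n+\log k\sqrt{\log n}$ is the right order up to powers of $\log\log n$.

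## Appendix A. Proof from Section 2 on Wronskians of exponential sums

We prove Lemma 5 using the following inequality of Borwein and Erdélyi [20]. If $F(s)=a_0+\sum_{j=1}^Ra_je^{\lambda_js}$ with real $a_j,\lambda_j$, then

$$|F'(t)|\le\frac{2R-1}{\delta}\max_{|s-t|\le\delta}|F(s)|.\tag{4}$$

Let $W$ be the span of the given functions, and let $r=\dim W$. Its Wronskian is a nonzero exponential sum, determined up to a constant factor. We may change the variable affinely.

A *gap* is the interval between two consecutive exponents. A *cut* is the set of all gaps of length at least some threshold, so there are at most $R$ cuts. A cut divides the exponents into *bands*. For a band $c$, let $\mu_c$ be its least exponent, $\delta_c$ its diameter, and $f^c$ the part of $f$ with exponents in $c$.

The letter $B$ denotes quantities bounded by $\exp(R^{O(1)})$. They never depend on the parameters $K,G,L$ below, and they depend on $\varepsilon$ only after it is fixed in Step 2.

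**Step 1: splitting $W$ by bands.** Take a gap with midpoint $\kappa$. Write $f=f^-+f^+$ for the parts of $f$ below and above it, and put

$$q_t(f)=\int_{-\infty}^t(e^{-\kappa s}f^+)^2\,ds-\int_t^\infty(e^{-\kappa s}f^-)^2\,ds .$$

This quadratic form on $W$ is continuous and strictly increasing in $t$. It is therefore degenerate for at most $r$ values of $t$. Call these values, over all gaps, *transitions*.

Fix a cut and an interval $[a,a']$ without transitions. Each gap's form has constant signature there. So it has a subspace $W^+$ on which $q_a\ge0$, and a subspace $W^-$ of complementary dimension on which $q_{a'}\le0$.

For each band, intersect the $W^+$ of the gap below with the $W^-$ of the gap above. A missing gap imposes no condition. By telescoping, the dimensions of these intersections sum to at least $r$. Choose subspaces $W_c$ of them whose dimensions sum to exactly $r$.

*Claim.* Normalize the variable so that $[-L,L]\subseteq[a,a']$, with $L\ge\frac12$. Suppose the gaps in the cut have length at least $G\ge\max(1,1/L)$ and the others have length at most 1. Let $f\in W_c$, and suppose $g=e^{-\mu_cs}f^c$ satisfies

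$$|g(s)|\le K(2+|s|)^R\max(1,e^{\delta_cs})\quad\text{for all real }s.\tag{5}$$

Then

$$|e^{-\mu_cz}f(z)-g(z)|\le BKe^{-GL/8}\quad\text{for complex }|z|\le\tfrac1{100R}.\tag{6}$$

*Proof.* Shift the exponents so that $\mu_c=0$, and write $f=f^<+g+f^>$. Let the two adjacent gaps have lengths $G_1,G_2$ and midpoints $\kappa_1=-G_1/2$ and $\kappa_2=\delta_c+G_2/2$. Put

$$X=\|e^{-\kappa_1s}f^<\|_{L^2(-L,\infty)},\qquad Y=\|e^{-\kappa_2s}f^>\|_{L^2(-\infty,L)},\qquad\vartheta=e^{-(G_1+G_2)L/2}\le e^{-1}.$$

We have $q_{-L}(f)\ge0$ for the lower gap and $q_L(f)\le0$ for the upper gap. Together with (5), these give

$$X\le BKe^{-G_1L/4}+\vartheta Y,\qquad Y\le BKe^{-G_2L/4}+\vartheta X .$$

If a gap is missing, its part of $f$ is zero and the corresponding terms are omitted. Solving gives $X\le BKe^{-G_1L/4}$ and $Y\le BKe^{-G_2L/4}$. Since $L\ge\frac12$ and $\delta_c\le R$,

$$\|f-g\|_{L^2(-1/8,1/8)}\le BKe^{-GL/8}.$$

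Let $F(s)=\int_0^s(f-g)$. Applying (4) $m$ times with $\delta=1/(8m)$ gives $|F^{(m)}(0)|\le(44R)^m\,m!\,BKe^{-GL/8}$. Summing the Taylor series of $F'$ proves (6). ∎

The case $K=0$ shows that $f\mapsto f^c$ is injective on $W_c$ whenever the claim applies. Let $U_c$ be its image. Then $U=\bigoplus_cU_c$ has dimension $r$.

**Step 2: Wronskians of spaces split by bands.** For a band $x_0<x_1<\cdots$, we use the *Newton basis* of divided differences

$$\varphi_j(s)=j!\,[x_0,\dots,x_j]\,(x\mapsto e^{xs}).$$

By the Hermite–Genocchi formula, $\varphi_j(s)$ is $s^j$ times an average of $e^{xs}$ over $x\in[x_0,x_j]$. If $\delta_c\le R$ and the Newton coordinates of $f^c$ are at most 1 in absolute value, then (5) holds with $K\le B$. This remains true if the origin is then moved to 1. Taking $\rho$ as the unit of length multiplies gaps by $\rho$ and the $j$th coordinate by $\rho^j$.

Given a cut and a space $U=\bigoplus U_c$ split by its bands, call $\rho>0$ *good* if the following hold with $\rho$ as the unit.

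1. The gaps in the cut have length at least $1/\varepsilon$, and the others at most $\varepsilon$.
2. Each $U_c$ has a basis whose coordinate matrix contains an identity matrix and has all other entries at most $\varepsilon$ in absolute value.

Condition 1 holds for some cut unless $\log\rho$ lies in one of $R$ intervals of length $2\log(1/\varepsilon)$.

Condition 2 holds unless $\log\rho$ lies in one of $R^3$ such intervals. To see this, let $P_I$ be the maximal minors of a coordinate matrix of $U_c$. The convex function

$$\log\rho\mapsto\max_I\Big(\log|P_I|+\sum_{j\in I}j\log\rho\Big)$$

has at most $R^2$ breakpoints. Away from them, one $I$ is maximal throughout $[\varepsilon\rho,\rho/\varepsilon]$. Exchanging one index of $I$ changes the slope by a nonzero integer. At $\rho$, it therefore gives a scaled minor at most $\varepsilon$ times as large. Cramer's rule yields condition 2.

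For functions $e^{\mu_is}g_i$, define the normalized Wronskian

$$\widehat W(g)=\frac{\mathrm{Wr}(e^{\mu_1s}g_1,\dots,e^{\mu_rs}g_r)}{e^{s\sum_i\mu_i}\prod_{i<j}\max(1,|\mu_j-\mu_i|)}=\prod_{i<j}\frac{\mu_j-\mu_i+\partial_j-\partial_i}{\max(1,|\mu_j-\mu_i|)}\ \prod_ig_i(s_i)\Big|_{s_i=s}.$$

This is a sum of at most $3^{R^2}$ products of derivatives of order less than $r$, with coefficients at most 1 in absolute value.

Suppose $\rho=1$ is good. Write the basis from condition 2 as $e^{\mu_is}g_i$, with $\mu_i$ the least exponent of its band. On $|z|\le2$, each $g_i$ is within $B\varepsilon$ of a monomial $z^{m_i}$, and the $m_i$ are distinct within each band. In a factor joining different bands, the derivatives have coefficients at most $\varepsilon$.

Hence $\widehat W(g)(1)$ is within $B\varepsilon$ of $\pm\prod(m_j-m_i)$, the product being over pairs in the same band. This product is a nonzero integer. Fix $\varepsilon=\exp(-R^{O(1)})\le1/R$ small enough that

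$$|\widehat W(g)(1)|\ge\tfrac12 .\tag{7}$$

By Cauchy's estimates, we can also ensure that (7) survives perturbing each $g_i$ on $|z-1|\le\frac1{100R}$ by the error in (6) with $K\le B$, $G=1/\varepsilon$ and $L=\frac12$.

**Step 3: a local count.** We show that for some $L=R^{O(1)}$, if $[-L,L]$ has no transition, then the Wronskian has $R^{O(1)}$ zeros with $|s|\le\frac1{1000R}$.

Apply Step 1 to $[-L,L]$, cutting at the gaps of length at least 1. Using a largest minor, choose a basis of each $U_c$ whose coordinates contain an identity matrix and are at most 1 in absolute value. Write these functions as $e^{\mu_is}g_i$ and their preimages in $W$ as $e^{\mu_is}\tilde g_i$.

The space $U$ is also split by the bands of every coarser cut. So some $\rho$ with $1/B\le\rho\le\frac1{1000R}$ is good for one of these cuts. Let $\mu_i'$ be the least exponent of the coarse band containing $\mu_i$, so that $0\le\mu_i-\mu_i'\le1/\rho$. Rescaling (7) gives a basis $F_1,\dots,F_r$ of $U$ with

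$$|\mathrm{Wr}(F)(\rho)|\ge\tfrac12e^{\rho\sum\mu_i'}\prod_{i<j}\max(1/\rho,|\mu_j'-\mu_i'|)\ge\frac1Be^{\rho\sum\mu_i}\prod_{i<j}\max(1,|\mu_j-\mu_i|).\tag{8}$$

The coarse Newton coordinates of the $F_i$ are at most $\rho^{-R}\le B$. To convert them to the original bands, let $S$ be an initial segment of a coarse band and use

$$[S]\,e^{xs}=\sum_c\,[S\cap c]\Big(e^{xs}\prod_{x'\in S\setminus c}(x-x')^{-1}\Big).$$

The poles are at distance at least 1 from the band $c$. So the divided differences of the rational factor are at most $4^R$. By Leibniz's rule, the $F_i$ have coordinates at most $B$ in the original Newton bases too.

The matrix expressing the $F_i$ in the basis $e^{\mu_is}g_i$ therefore has determinant at most $B$ in absolute value. By (8), $|\widehat W(g)(\rho)|\ge1/B$. For large enough $L=R^{O(1)}$, the bound (6) with $G=1$ and Cauchy's estimates give $|\widehat W(\tilde g)(\rho)|\ge1/B$.

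In particular, the functions $e^{\mu_is}\tilde g_i$ form a basis of $W$. Moreover, $|\widehat W(\tilde g)|\le B$ on $|z|\le\frac1{200R}$. Jensen's formula on the disc of radius $\frac4{1000R}$ about $\rho$ shows that the disc of half that radius contains $R^{O(1)}$ zeros. This proves the local count.

**Step 4: the global count.** Add 0 to the transitions, giving at most $R^2$ points. Assign every other real zero to a nearest one. Fix one point and one side of it. After a translation and possibly a reflection, we must count a finite set $\mathcal Z$ of zeros $t>0$ for which $(0,2t)$ has no transition.

First, every range $[\rho,2\rho]$ contains $R^{O(1)}$ members of $\mathcal Z$. Indeed, Step 3 applies around each of them with unit length $\rho/(2L)$.

Second, let $[a,a']=[\frac12\min\mathcal Z,\frac32\max\mathcal Z]$. For each cut, fix the spaces $W_c$ and $U$ from Step 1. Suppose some $t\in\mathcal Z$ is good for one of these cuts, and rescale so that $t=1$. The claim applies around 1 with $L=\frac12$ and $G=1/\varepsilon$. By the perturbed form of (7), the Wronskian of $W$ does not vanish at $t$, a contradiction.

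So no member of $\mathcal Z$ is good. By Step 2, $\log\mathcal Z$ is covered by $R^{O(1)}$ intervals of length $R^{O(1)}$. Hence $\mathcal Z$ is covered by $R^{O(1)}$ ranges $[\rho,2\rho]$, and $|\mathcal Z|=R^{O(1)}$. Summing over the at most $2R^2$ choices of point and side, and counting the points themselves, proves Lemma 5. ∎
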